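\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The Nonlinear Schr\"odinger equation on the segment with general
boundary data: a polynomial system for the spectral data and its
finite truncations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
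Grinevich and Santini reduced the Dirichlet problem for the defocusing Nonlinear
Schr\"odinger equation on a segment, with zero value at one end, to an infinite
system of ODEs for spectral data. We obtain such a system for both signs of the
nonlinearity and for {\bf Dirichlet, Neumann, Robin and mixed} data at both ends.
Its unknowns are the values of the transfer matrix on a fixed lattice. Its
right-hand side is polynomial, and quadratic for the Dirichlet problem.

We prove that the system is equivalent to the initial boundary value problem,
with no smallness or genericity assumption. We also give explicit truncations
to $O(N)$ equations and prove that they converge to every smooth solution faster
than any power of $1/N$. The motion of the spectral curve and of the divisor
follows in rational form.
\end{abstract}

\section{Introduction}

Waves in a tank or in a plasma column fill a finite region and are often driven
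through its ends. If their envelope obeys the Nonlinear Schr\"odinger (NLS)
equation, one is led to the {\bf initial boundary value} (IBV) problem
\beq\label{NLS}
iu_t=u_{xx}-2\epsilon|u|^2u,\qquad u(x,0)=\uin(x),\qquad
0\le x\le L,\quad 0\le t\le T,
\eeq
where $\epsilon=1$ is the defocusing case and $\epsilon=-1$ the focusing one.
Put $x_0=0$, $x_1=L$, $p_j(t)=u(x_j,t)$, $q_j(t)=u_x(x_j,t)$. At each end we
impose one of the two conditions
\beq\label{BC}
{\rm(D)}\quad p_j=v_j(t),\qquad\qquad
{\rm(R)}\quad q_j=\eta_jp_j+v_j(t),\quad \eta_j\in{\mathbb R}.
\eeq
The Neumann condition is (R) with $\eta_j=0$. We write $g_j$ for the
{\bf unknown boundary value}: $g_j=q_j$ at a (D) end and $g_j=p_j$ at an (R) end.
Throughout, $v_j\in C^2[0,T]$, and $\uin\in H^2(0,L)$ satisfies (\ref{BC}) at
$t=0$. Solutions are understood in the class $C([0,T];H^2)\cap C^1([0,T];L^2)$.

For $v_0=v_1=0$ these problems are integrable \cite{Skl,BI}. For other data the
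evolution of the spectral data involves the functions $g_j$, and it has to be
closed in some way. Grinevich and Santini \cite{GS} did this for $\epsilon=1$,
two (D) ends and $v_1=0$. They treated the odd periodic extension of $u$ as a
solution of a forced NLS equation, and derived ODEs with algebraic right-hand
side for its branch points, its divisor and some auxiliary variables. Their
paper leaves three questions open.

a) The two-sided Dirichlet problem, the other boundary conditions and the
focusing case are announced there, but not treated.

b) The ODEs are derived as necessary conditions, using a regularization of
products of distributions. It is not shown that they determine the spectral
data, or that a solution of them gives a solution of the IBV problem.

c) The extension is discontinuous, so its gaps shrink only like the inverse of
their number and finite-gap approximations are slow. No finite subsystem is
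shown to approximate the dynamics.

We answer these questions with a different choice of the auxiliary variables,
namely the values of the transfer matrix of the segment at the frequencies of the
linear sine or cosine transform. Our results, stated precisely in
Theorem~\ref{main}, are the following.

1) For both signs and all conditions (\ref{BC}), these values satisfy a closed
system of ODEs whose right-hand side is a polynomial of degree at most three.
It has no singularities when gaps close or divisor points collide.

2) This system is solvable on $[0,T]$ exactly when the IBV problem is. Its
solution is unique, and $u$ is recovered from it by linear equations.

3) Keeping at most $2N+1$ modes, with explicit rational weights, one recovers any
smooth solution with error $O(N^{-r})$ for every $r$, uniformly up to the
boundary. For the Dirichlet problem every solution is recovered with error
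$O(N^{-1/2})$ in $L^2$.

4) The velocities of the branch points and of the divisor are rational
expressions in the same variables.

The main step is a stability estimate which is uniform in the number of modes.
In the linear problem, an error in $g_j$ drops out of the formula for $g_j$ when
the modes $k$ and $-k$ are added. In the nonlinear problem this cancellation is
incomplete, but we show that what is left is a contraction in an exponentially
weighted norm.

Section 2 describes the spectral transform on the segment. Section 3 contains the
asymptotics of the spectral data and the summation formulas. Section 4 states
and proves the main theorem.

Before starting, we recall the other work closest to ours. The idea of expressing
the unknown boundary values through the scattering matrix itself is due to
Degasperis, Manakov and Santini \cite{DMS1}, who obtained in this way a nonlinear
integro-differential equation. In \cite{DMS2} the same authors eliminated the
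unknown values by the symmetry $k\to-k$: for NLS on the semi-line, and, with a
restriction to a lattice, for linear equations on bounded domains. Our system
combines these two ideas. Fokas and Its \cite{FI} characterized the unknown values
on the segment by a nonlinear system with a continuous spectral parameter, whose
rigorous analysis they left open. Lenells and Fokas \cite{LF} corrected and
extended that characterization, and solved it to all orders of perturbation
theory for zero initial data. The PDE theory of the Dirichlet problem is developed
in \cite{BSZ}. Without boundaries, soliton equations were written as systems of
coupled oscillators in \cite{DLT}, and spectrally accurate schemes based on Lax
pairs were obtained in \cite{ACD} for some nonlocal equations on the circle.
We know of no earlier convergence theorem for a finite truncation of the spectral
equations of the problem (\ref{NLS}), (\ref{BC}) with nonzero boundary data.

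\section{Spectral transform on the segment}

In Sections 2 and 3 the time is a parameter and $u\in H^2(0,L)$. For a function
$\phi$ on $[0,L]$ we put $\hat\phi(k)=\int_0^L\phi(y)e^{-iky}dy$. The sign
$\lesssim$ means inequality up to a constant factor.

\subsection{Direct spectral transform}

Equation (\ref{NLS}) is the condition $U_t-V_x+[U,V]=0$ for the
Zakharov--Shabat pair \cite{ZS}
\beq\label{lax}
U=\frac{ik}2\sigma_3+Q,\qquad V=\frac{ik^2}2\sigma_3+kQ+P+i\sigma_3Q^2,
\eeq
$$
Q=Q(u)=\begin{pmatrix}0&iu\\-i\epsilon\bar u&0\end{pmatrix},\qquad
P=\begin{pmatrix}0&u_x\\ \epsilon\bar u_x&0\end{pmatrix}.
$$
Our $k$ is $2\lambda$ in the notation of \cite{GS}. We also put $J=i\sigma_3Q$.
The values of these matrices at $x_j$ are written $U_j,V_j,Q_j,P_j,J_j$; they
depend on $u$ only through $p_j,q_j$.

Let $\Psi_x=U\Psi$, $\Psi(k,0)=I$. For real $k$,
$$
\Psi(k,x)=e^{ikx\sigma_3/2}
\begin{pmatrix}A(k,x)&iB(k,x)\\-i\epsilon\bar B(k,x)&\bar A(k,x)\end{pmatrix},
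\qquad |A|^2-\epsilon|B|^2=1 .
$$
We call $S(k)=\Psi(k,L)$ the {\bf transfer matrix}, and we omit the argument $x$
whenever $x=L$. Define also
\beq\label{defC}
C(k)=ikB(k)-p_0A(k)+p_1e^{-ikL}\bar A(k).
\eeq
With $\omega_j(k)=-ie^{ik(x_j-L/2)}$ we have
\beq\label{BCmat}
e^{ikx_j}B=\omega_jS_{12},\qquad e^{ikx_j}C=\omega_j\,(U_1S-SU_0)_{12}.
\eeq
The functions $B$ and $C$ are nonlinear Fourier transforms of $u$ and $u_x$. The
next lemma shows that their kernels have exactly the boundary values of $u$ and
$u_x$. Let $m(x)=\int_0^x|u|^2$ and $m=m(L)$.

\begin{lemma}\label{l-kernel}
We have $A=1+\hat\alpha$, $B=\hat\beta$, $C=\hat\zeta$, where the norms of
$\alpha,\beta\in H^2(0,L)$ and $\zeta\in H^1(0,L)$ are bounded in terms of
$\|u\|_{H^2}$, and
\beq\label{edges}
\alpha(0)=\epsilon m,\quad\alpha(L)=0,\qquad\beta(x_j)=p_j,\qquad\zeta(x_j)=q_j .
\eeq
If $u$ is $C^\infty$ in $(x,t)$, then $\alpha,\beta,\zeta$ are $C^\infty$ in $(y,t)$.
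\end{lemma}

\begin{proof}
The equation for $\Psi$ reads $A_x=\epsilon ue^{-ikx}\bar B$,
$B_x=ue^{-ikx}\bar A$. It is solved by
$A=1+\int_0^x\alpha(x,y)e^{-iky}dy$, $B=\int_0^x\beta(x,y)e^{-iky}dy$, where
\begin{align*}
\alpha(x,y)&=\epsilon\int_y^xu(z)\bar\beta(z,z-y)\,dz,\\
\beta(x,y)&=u(y)+\int_y^xu(z)\bar\alpha(z,z-y)\,dz .
\end{align*}
This Volterra system is solved by iteration, and its solution is smooth when $u$
is. Setting $y=x$ and then $y=0$ gives $\alpha(x,x)=0$, $\beta(x,x)=u(x)$,
$\alpha(x,0)=\epsilon m(x)$, $\beta(x,0)=p_0$. Hence the derivatives in the second
argument satisfy
\begin{align*}
\alpha_y(x,y)&=-\epsilon\bar p_0u(y)-\epsilon\int_y^xu(z)\bar\beta_y(z,z-y)\,dz,\\
\beta_y(x,y)&=u'(y)-\epsilon m(y)u(y)-\int_y^xu(z)\bar\alpha_y(z,z-y)\,dz .
\end{align*}
One more differentiation gives a system of the same type with free terms in
$L^2$. Gronwall's inequality for the $L^2(0,x)$ norms then gives the $H^2$
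bounds. The last system also yields $\beta'(L)=q_1-\epsilon mp_1$ and
$\beta'(0)=q_0+\epsilon mp_0$. Finally, integration by parts in (\ref{defC}) gives
$$
\zeta(y)=\beta'(y)-p_0\alpha(y)+p_1\bar\alpha(L-y),
$$
so that $\zeta(x_j)=q_j$.
\end{proof}

Put $\kappa_j=1$ at a (D) end and $\kappa_j=-1$ at an (R) end, and introduce
$$
\Lambda=\{k:\ e^{2ikL}=\kappa_0\kappa_1\},\qquad
\Lambda_M=\{k\in\Lambda:\ |k|\le\pi M/L\}.
$$
Thus $\Lambda=\frac\pi L{\mathbb Z}$ if the two ends have the same type, and
$\Lambda=\frac\pi L({\mathbb Z}+\frac12)$ for mixed problems. Our
{\bf spectral data} are the numbers $A(k),B(k)$, $k\in\Lambda$.

\subsection{The inverse problem}

The functions $e^{iky}$, $k\in\Lambda$, form an orthogonal basis of $L^2(0,2L)$.
Therefore
\beq\label{fourier}
\phi(y)=\frac1{2L}\sum_{k\in\Lambda}\hat\phi(k)e^{iky},\qquad
\sum_{k\in\Lambda}|\hat\phi(k)|^2=2L\|\phi\|_{L^2}^2
\eeq
for $\phi\in L^2(0,L)$, and the spectral data determine $\alpha$ and $\beta$. The
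potential is then found from an equation of Krein type. Such equations are well
known (see \cite{SSR}); we derive the version we need. The sign $*$ denotes
convolution, all functions being extended by zero.

\begin{lemma}\label{l-inverse}
Let $\rho$ solve $\rho+\alpha*\rho=\beta$ on $[0,L]$, and let $\cR_x$ be the
operator $\phi\mapsto\rho*\phi$ in $L^2(0,x)$. Then $I-\epsilon\cR_x\cR_x^\dagger$
is invertible, and
\beq\label{krein}
(I-\epsilon\cR_x\cR_x^\dagger)\beta(x,\cdot)=\rho,\qquad u(x)=\beta(x,x).
\eeq
Near the kernels of any potential, these formulas define a Lipschitz map
$(\alpha,\beta)\mapsto u$, both for the $L^2$ norms and for the uniform norms. The
size of the neighbourhood and the constant depend only on a bound for
$\|u\|_{H^2}$.
\end{lemma}

\begin{proof}
Let ${\bf1}$ be the Dirac mass at $0$, $a^x={\bf1}+\alpha(x,\cdot)$ and
$b^x=\beta(x,\cdot)$. The measure $a^x$ has a convolution inverse supported in
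$[0,\infty)$. Put $\rho^x=b^x*(a^x)^{-1}$. The matrix $S\Psi(k,x)^{-1}$ is the
transfer matrix of $[x,L]$, and its $(12)$ entry shows that $b^L*a^x-a^L*b^x$ is
supported in $[x,L]$. Hence $\rho^x=\rho$ on $[0,x]$, that is,
$\beta(x,\cdot)=\rho+\cR_x\alpha(x,\cdot)$.

Write $f^\vee(y)=\overline{f(-y)}$. The identity $\det\Psi=1$ gives
$(a^x)^\vee-\epsilon\rho^x*(b^x)^\vee=(a^x)^{-1}$. The right-hand side vanishes for
$y<0$, so $\alpha(x,\cdot)=\epsilon\cR_x^\dagger\beta(x,\cdot)$. This proves
(\ref{krein}).

For $\epsilon=-1$ the operator in (\ref{krein}) is $\ge I$. For $\epsilon=1$ we
have $(\Psi^\dagger\sigma_3\Psi)_x=-\Im k\,\Psi^\dagger\Psi$, so $A(k)\ne0$ for
$\Im k\le0$. Thus $B/A$ is analytic and bounded in this half-plane, and
$$
\|\cR_x\|^2\le\sup_{\mathbb R}|B/A|^2=\sup_{\mathbb R}(1-|A|^{-2})
\le1-(1+\|\alpha\|_{L^1})^{-2}.
$$
In both cases the inverse is bounded uniformly in $x$, and this survives small
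changes of $\rho$ in $L^2$. The function $\rho$ is locally Lipschitz in
$(\alpha,\beta)$ for both norms. Moreover
$u(x)-\rho(x)=\epsilon(\cR_x\cR_x^\dagger\beta(x,\cdot))(x)$ is a bounded
real-trilinear form in $\rho,\rho,\beta(x,\cdot)\in L^2(0,x)$. The last assertion
follows.
\end{proof}

\subsection{The spectral curve}\label{s-curve}

Following Sklyanin \cite{Skl}, put $\cK_j=I$ at a (D) end,
$\cK_j=ik\sigma_3-\eta_jI$ at an (R) end, and
\beq\label{defM}
\cM(k)=\cK_0^{-1}S(-k)^{-1}\cK_1S(k),\qquad\Delta=\tr\cM .
\eeq
The {\bf spectral curve} is $\mu^2-\Delta\mu+\det\cM=0$, where
$\det\cM=\det\cK_1/\det\cK_0$. The {\bf divisor} lies over the zeroes of
$\chi=\cM_{11}+\cM_{21}-\cM_{12}-\cM_{22}$. For two (D) ends, $\cM$ is the
monodromy matrix of the odd $2L$-periodic extension of $u$, and these are the
objects studied in \cite{GS}.

Let $\varphi(k)=e^{ikL}-\kappa_0\kappa_1e^{-ikL}$. On the circles $|k|={\rm const}$
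passing midway between the points of $\Lambda$ we have
$|S/\varphi|\lesssim e^{-L|\Im k|/2}$. The residue theorem therefore gives
$$
S(k)=\frac{\varphi(k)}{2iL}\,\cS(k),\qquad
\cS(k)=\lim_{M\to\infty}\sum_{k'\in\Lambda_M}\frac{e^{-ik'L}S(k')}{k-k'} .
$$
Since $\varphi(-k)=-\kappa_0\kappa_1\varphi(k)$, the transcendental factor cancels
in (\ref{defM}):
\beq\label{Mrat}
\cM(k)=-\kappa_0\kappa_1\,\cK_0^{-1}\cS(-k)^{-1}\cK_1\cS(k).
\eeq
So $\cM$ is a rational expression in $k$ and the spectral data. As in \cite{GS},
such expressions may contain infinite sums. At removable singularities they are
understood by continuity.

\section{Asymptotics of the spectral data and summation formulas}

Let $\cH$ be the Hilbert space of matrix sequences, indexed by the positive points
of $\Lambda$, which are the sum of a sequence of period $4$ and a sequence in
$\ell^2$. It carries the direct sum norm. Multiplication is bounded in $\cH$, and
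$\sup_k|X(k)|+\|k^{-1}X\|_{\ell^2}\lesssim\|X\|_\cH$. The free transfer matrix
$D=e^{ikL\sigma_3/2}$ belongs to $\cH$.

\begin{proposition}\label{p-asympt}
For $k\in\Lambda$, $k\neq0$,
\beq\label{asympt}
S=D+k^{-1}(J_1D-DJ_0-i\epsilon m\sigma_3D)+k^{-2}S^{(2)},
\eeq
where the norms of $S^{(2)}(\pm k)$ in $\cH$ are bounded in terms of $\|u\|_{H^2}$.
\end{proposition}

\begin{proof}
Integrate twice by parts in $\hat\alpha$ and $\hat\beta$, and use (\ref{edges})
and (\ref{fourier}).
\end{proof}

The boundary values are sums of slowly convergent Fourier series, which we
accelerate by Romberg's extrapolation. For $N=2^n$, $n\ge1$, define numbers $c_l$
and {\bf weights} $w_k$, $k\in\Lambda_N$, by
\beq\label{weights}
\sum_{l=0}^{n-1}c_lz^l=\prod_{\nu=1}^{n-1}\frac{2^\nu-z}{2^\nu-1},\qquad
w_k=\sum_{l:\ k\in\Lambda_{N/2^l}}c_l .
\eeq
A weighted sum over $\Lambda_N$ is thus the combination, with coefficients $c_l$,
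of the ordinary sums over $\Lambda_{N/2^l}$. For every $z>0$,
\beq\label{cl}
\sum_l|c_l|z^l\le\prod_{\nu=1}^\infty\frac{2^\nu+z}{2^\nu-1}<\infty .
\eeq

\begin{lemma}\label{l-sum}
For $\phi\in H^1(0,L)$,
$$
\Big|\frac1L\sum_{k\in\Lambda_N}w_ke^{ikx_j}\hat\phi(k)-\phi(x_j)\Big|
\lesssim N^{-1/2}\|\phi\|_{H^1},
$$
and the same holds, for every integer $N\ge1$, without the weights. With the
weights the left-hand side is also $\lesssim N^{-r}\|\phi\|_{C^{r+1}}$ for each
integer $r\ge1$.
\end{lemma}

\begin{proof}
The unweighted sums over $\Lambda_M$ tend to $\phi(x_j)$, because the series
(\ref{fourier}) converges at a jump to the mean of the two limits. Integrate once
by parts in the tail $k\notin\Lambda_M$. The boundary terms give an odd series,
which cancels, and an alternating one, which is $O(1/M)$. The remaining series is
$O(M^{-1/2})$ by the Cauchy--Schwarz inequality. With (\ref{cl}) for $z=\sqrt2$,
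this proves the first two claims.

Now integrate $r+1$ times by parts. Up to $O(M^{-r})$, the tail is a combination
of the series $\sum k^{-\nu}$ ($\nu\ge2$) and $\sum e^{ikL}k^{-\nu}$ ($\nu\ge1$)
over $k>\pi M/L$. For even $M$ the Euler--Maclaurin formula puts it in the form
$\sum_{\nu=1}^{r-1}a_\nu M^{-\nu}+O(M^{-r})$, with $a_\nu$ independent of $M$. We
may assume $n\ge r$. Then $\sum c_l=1$ and $\sum c_l2^{l\nu}=0$ for $1\le\nu<r$.
So the weighted error is $O(N^{-r}\sum|c_l|2^{lr})$, and (\ref{cl}) applies.
\end{proof}

To recover a smooth kernel from finitely many coefficients without the Gibbs
phenomenon, we use a polynomial fit, as in \cite{HG}.

\begin{lemma}\label{l-fit}
Given numbers $z_k$, $k\in\Lambda_N$, let $\phi_N$ minimize
$\|\hat\phi_N-z\|_{\ell^2(\Lambda_N)}$ among the polynomials of degree at most
$d=\lfloor N^{1/5}\rfloor$. For large $N$ the minimizer is unique. For every $r$,
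uniformly for $\phi$ in bounded subsets of $C^\infty[0,L]$,
$$
\|\phi_N-\phi\|_{L^\infty}\lesssim d\,\|z-\hat\phi\|_{\ell^2(\Lambda_N)}+N^{-r}.
$$
\end{lemma}

\begin{proof}
A polynomial $f$ of degree at most $d$ satisfies the inequalities of Nikolskii and
Markov, $\|f\|_{L^\infty}\lesssim d\|f\|_{L^2}$ and
$\|f'\|_{L^2}\lesssim d^2\|f\|_{L^2}$. Hence
$\sum_{k\notin\Lambda_N}|\hat f|^2\lesssim d^4N^{-1}\|f\|_{L^2}^2$. For large $N$,
(\ref{fourier}) then gives $\|f\|_{L^\infty}\lesssim d\|\hat f\|_{\ell^2(\Lambda_N)}$.
Let $\psi$ be the best uniform approximation of $\phi$ of degree $d$. By Jackson's
theorem $\|\psi-\phi\|_{L^\infty}$ decays faster than any power of $1/N$. The
vector $\hat\phi_N-\hat\psi$ is an orthogonal projection of $z-\hat\psi$, so it
remains to take $f=\phi_N-\psi$.
\end{proof}

\section{Time evolution of the spectral data}

Let $u$ solve (\ref{NLS}). The matrix $\Psi_t-V\Psi+\Psi V_0$ satisfies the same
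$x$-equation as $\Psi$ and vanishes at $x=0$, hence everywhere. At $x=L$ this gives
\beq\label{Sflow}
\dot S=V_1S-SV_0,\qquad k\in\Lambda,
\eeq
or, with $h_j=q_j+ikp_j$,
\begin{align*}
\dot A&=i\epsilon(|p_1|^2-|p_0|^2)A-i\epsilon\bar h_0B-i\epsilon h_1e^{-ikL}\bar B,\\
\dot B&=i(k^2+\epsilon|p_0|^2+\epsilon|p_1|^2)B+ih_0A-ih_1e^{-ikL}\bar A .
\end{align*}
By Lemmas~\ref{l-kernel} and \ref{l-sum}, the unknown boundary values are
\beq\label{closure}
g_j=\lim_{M\to\infty}\Sigma_{M,j},\qquad
\Sigma_{M,j}=\frac1L\sum_{k\in\Lambda_M}e^{ikx_j}\times
\begin{cases}C(k)&\mbox{at a (D) end,}\\ B(k)&\mbox{at an (R) end.}\end{cases}
\eeq

We call (\ref{Sflow}), (\ref{closure}), together with (\ref{BC}) and (\ref{defC}),
the {\bf spectral system}. After substitution of the boundary values, its
right-hand side is a polynomial in $A,B,\bar A,\bar B$, of degree two for the
Dirichlet problem and at most three otherwise.

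A {\bf solution} of this system on $[0,T]$ consists of absolutely continuous
functions $A(k),B(k)$, starting from the spectral data of $\uin$, and of functions
$p_j\in H^1(0,T)$, $q_j\in L^2(0,T)$ with $p_j(0)=\uin(x_j)$. The equations must
hold for almost every $t$. We do not assume that $A,B$ come from a potential
for $t>0$.

The {\bf truncated system} of order $N=2^n$ keeps (\ref{Sflow}) for
$k\in\Lambda_N$ only, with the same initial values, and replaces (\ref{closure}) by
\beq\label{trunc}
\begin{aligned}
{\rm(D)}\quad q_j(t)&=\frac1L\sum_{k\in\Lambda_N}w_ke^{ikx_j}C(k;t),\\
{\rm(R)}\quad p_j(t)&=\uin(x_j)+\frac1L\sum_{k\in\Lambda_N}w_ke^{ikx_j}
\big(B(k;t)-B(k;0)\big).
\end{aligned}
\eeq
It is an explicit finite system of ODEs. We mark its solution by a superscript $N$.

\begin{theorem}\label{main}
Let $\epsilon=\pm1$, and let each end carry one of the conditions (\ref{BC}).
\begin{enumerate}
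\item The IBV problem has a solution $u$ on $[0,T]$ if and only if the spectral
system has one. In this case the solution of the spectral system is unique. It
consists of the spectral data and the boundary values of $u$, and $u$ is recovered
by (\ref{fourier}), (\ref{krein}).
\item If $u\in C^\infty([0,L]\times[0,T])$, then for large $N$ the truncated system
is solvable on $[0,T]$, and for every $r$
$$
\max_{0\le t\le T}\Big(\|S^N-S\|_{\ell^2(\Lambda_N)}+\sum_j|g_j^N-g_j|
+\|u^N-u\|_{L^\infty(0,L)}\Big)=O(N^{-r}).
$$
Here $u^N$ is given by (\ref{krein}), with kernels fitted to $A^N-1$ and $B^N$ as
in Lemma~\ref{l-fit}.
\item For the Dirichlet problem and any solution $u$, the truncated system is again
solvable on $[0,T]$ for large $N$, and
$$
\max_{t}\big(\|S^N-S\|_{\ell^2(\Lambda_N)}+\|u^N-u\|_{L^2}\big)
+\sum_j\|g_j^N-g_j\|_{L^2(0,T)}=O(N^{-1/2}).
$$
Here the kernels are given by the series (\ref{fourier}) restricted to $\Lambda_N$.
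\item The matrix (\ref{Mrat}) evolves according to
\beq\label{Mflow}
\dot\cM=[V_0,\cM]+2k\big(\cM\cS^{-1}\cK_1^{-1}Q(v_1)\cS-\cK_0^{-1}Q(v_0)\cM\big).
\eeq
A simple zero $E$ of $\Delta^2-4\det\cM$ (a branch point) and a simple zero $\xi$
of $\chi$ (a divisor point) move with the rational velocities
$$
\dot E=\left.\frac{4k\Delta\,\tr\big[\cM\big(\cK_0^{-1}Q(v_0)
-\cS^{-1}\cK_1^{-1}Q(v_1)\cS\big)\big]}{\partial_k(\Delta^2-4\det\cM)}\right|_{k=E},
\qquad
\dot\xi=-\left.\frac{\dot\chi}{\partial_k\chi}\right|_{k=\xi},
$$
where $\dot\chi$ is read off from (\ref{Mflow}).
\end{enumerate}
\end{theorem}

{\bf Remark.} The flow (\ref{Sflow}) preserves $|A|^2-\epsilon|B|^2$ for each $k$.
In the focusing case the truncated system therefore lives on a product of
three-dimensional spheres, and it is solvable on $[0,T]$ for every $N$.

\medskip

Part 4 is a calculation. Conditions (\ref{BC}) give, at an end of either type,
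$$
\cK_jV_j(k)-V_j(-k)\cK_j=2kQ(v_j).
$$
For the transfer matrix of $u$, equation (\ref{Sflow}) holds for all complex $k$.
Differentiating (\ref{defM}) we obtain (\ref{Mflow}), since conjugation by $S$ and
by $\cS$ is the same. The velocities follow by implicit differentiation, because
$\det\cM$ does not depend on $t$. We now turn to parts 1--3.

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{l-pde}
Replace $|u|^2u$ in (\ref{NLS}) by $\min(|u|,R)^2u$. For every $R>0$ the resulting
IBV problem has a unique solution on $[0,T]$, and $p_j\in H^1(0,T)$. Consequently
$p_j\in H^1(0,T)$ for every solution of (\ref{NLS}), (\ref{BC}).
\end{lemma}

\begin{proof}
Subtract from $u$ a cubic polynomial in $x$, linear in $v_0(t),v_1(t)$, which
satisfies (\ref{BC}). The difference solves $w_t=i{\cal D}w+f(t,w)$. Here
${\cal D}=-\partial_x^2$ is self-adjoint with the homogeneous boundary conditions,
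$w(0)$ is in its domain, and $f:[0,T]\times L^2\to L^2$ is Lipschitz. There is a
unique mild solution, and Gronwall's inequality for $w(t+h)-w(t)$ shows that it is
Lipschitz in $t$. So $\phi(t)=f(t,w(t))$ lies in $W^{1,\infty}(0,T;L^2)$. By the
linear theory \cite[Ch.~4]{CH}, $w\in C([0,T];H^2)\cap C^1([0,T];L^2)$ and
$$
w_t(t)=e^{it{\cal D}}w_t(0)+\int_0^te^{i(t-t'){\cal D}}\dot\phi(t')\,dt' .
$$
The normalized eigenfunctions of ${\cal D}$ are uniformly bounded, and its
eigenvalues $\mu_n$ are simple and uniformly separated. For such frequencies
$\int_0^T|\sum a_ne^{i\mu_nt}|^2dt\lesssim\sum|a_n|^2$ \cite{Ing}. Hence the partial
sums of the eigenfunction expansion of $w_t$, evaluated at $x_j$, are bounded in
$L^2(0,T)$. Those of $w$ converge in $H^2$, so $p_j\in H^1(0,T)$. The last
assertion follows by taking $R>\max|u|$.
\end{proof}

Fix $0<T'\le T$ and $\gamma\ge1$. Let $\cL$ be the Laplace transform in $t$,
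evaluated at $s=\gamma+i\tau$. For a function $f$ on $[0,T']$ with values in a
Hilbert space, put
$$
\|f\|_\nu^2=\inf\frac1{2\pi}\int_{\mathbb R}|s|^{2\nu}|\cL f(s)|^2d\tau,
$$
the infimum being taken over all extensions of $f$ to $[0,\infty)$. When needed, a
second subscript indicates the space of values. We have
$\|f\|_0=\|e^{-\gamma t}f\|_{L^2(0,T')}$ and
\begin{gather}
\|f\|_0\le\gamma^{-1/2}\|f\|_{1/2},\label{n1}\\
\sup_te^{-\gamma t}|f|+\|f\|_{1/2}\lesssim\gamma^{-1/2}\|\dot f\|_0
\quad\mbox{if }f(0)=0,\label{n2}\\
\|af\|_{1/2}\lesssim(\|a\|_{L^\infty}+\|\dot a\|_{L^2})\|f\|_{1/2}.\label{n3}
\end{gather}
For (\ref{n2}), extend $f$ by a constant. For (\ref{n3}), extend $a$ by a constant;
the corresponding bounds on $[0,\infty)$ for $\nu=0$ and $\nu=1$ are elementary,
and one interpolates. The constants here and in the next lemma do not depend on
$\gamma$ or $T'$. We write $X^d$ and $X^o$ for the diagonal and off-diagonal parts
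of a matrix $X$.

\begin{lemma}\label{l-linear}
For $k\in\Lambda$, $k>0$, let
\beq\label{model}
\dot X=\frac{ik^2}2[\sigma_3,X]+f+k\Theta,\qquad X|_{t=0}=0,
\eeq
where $\Theta(t)$ is an off-diagonal sequence of period $4$. Then each of the
following quantities is $\lesssim\gamma^{-1/4}(\|f\|_{0,\cH}+\|\Theta\|_{1/2,\cH})$:
\begin{align*}
&{\rm(a)}\ \ \sup_te^{-\gamma t}\big(\|X^d\|_\cH+\|X^o\|_{\ell^2}\big),&
&{\rm(b)}\ \ \|k^{-1}X\|_{1/2,\ell^2},\\
&{\rm(c)}\ \ \Big\|\sum\omega(k)k^{-1}X_{12}\Big\|_{1/2},&
&{\rm(d)}\ \ \Big\|\sum\omega(k)\big(X_{12}-ik^{-1}\Theta_{12}\big)\Big\|_0 .
\end{align*}
The sums are over any finite set of $k$, and $\omega(k)$ are any constants with
$|\omega(k)|\le1$.
\end{lemma}

\begin{proof}
Since $\dot X^d=f^d$, the bounds for $X^d$ follow from (\ref{n2}). We treat
$X_{12}$; for $X_{21}$ change the sign of $\tau$. Extend $f$ and $\Theta$ to
$[0,\infty)$ with minimal norms, which does not change $X$ on $[0,T']$. Put
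$$
\Phi(\tau)=\|\cL f\|_\cH+|s|^{1/2}\|\cL\Theta\|_\cH,\qquad d_k=|s-ik^2| .
$$
It suffices to bound (a)--(d) by $\gamma^{-1/4}\|\Phi\|_{L^2}$. We have
\beq\label{LX}
\cL X_{12}=\frac{\cL f_{12}+k\cL\Theta_{12}}{s-ik^2},\qquad
|\cL X_{12}|\lesssim\frac{1+k|s|^{-1/2}}{d_k}\,\Phi .
\eeq
Since $d_k\gtrsim\gamma+(k-\sqrt{\max(\tau,0)})^2$ and $|s|^{1/2}\le k+d_k^{1/2}$,
we have, uniformly in $\tau$,
\beq\label{sums}
\sum_kd_k^{-a}\lesssim\gamma^{1/2-a}\quad(a>\tfrac12),\qquad
\sum_k\Big(\frac1{d_k}+\frac{|s|^{1/2}}{kd_k}\Big)\lesssim\gamma^{-1/4}.
\eeq
The second bound follows from the first by the Cauchy--Schwarz inequality.
Formulas (\ref{LX}) and (\ref{sums}) give
$\sum_k|s|^{1/2}k^{-1}|\cL X_{12}|\lesssim\gamma^{-1/4}\Phi$, which proves (b) and
(c). Part (d) follows from (\ref{sums}) and the identity
$$
\cL X_{12}-\frac ik\cL\Theta_{12}=\frac{\cL f_{12}-isk^{-1}\cL\Theta_{12}}{s-ik^2}.
$$

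For (a), use $k\le|s|^{1/2}+d_k^{1/2}$ in (\ref{LX}). The inversion formula gives
$$
\sup_te^{-\gamma t}|X_{12}|\lesssim\int\frac{\Phi\,d\tau}{d_k}
+\int\frac{\Phi\,d\tau}{(d_k|s|)^{1/2}} .
$$
The square of the first integral is at most
$\int d_k^{-5/4}d\tau\int\Phi^2d_k^{-3/4}d\tau$. By (\ref{sums}) its sum over $k$ is
$\lesssim\gamma^{-1/2}\|\Phi\|_{L^2}^2$. For the second integral note that
$\max(d_k,|s|)\gtrsim\gamma+k^2$, so
$$
\sum_k\int\frac{d\tau}{d_k|s|}\lesssim\sum_k(\gamma+k^2)^{-3/4}
\int\big(d_k^{-5/4}+|s|^{-5/4}\big)d\tau\lesssim\gamma^{-1/2}.
$$
One more use of the Cauchy--Schwarz inequality proves (a).
\end{proof}

\subsection{The stability estimate}

Let $u$ be a solution of the IBV problem on $[0,T]$. We now insert wrong boundary
values into (\ref{Sflow}) and measure the effect on the sums $\Sigma_{M,j}$.

Let $\tilde p_j\in H^1(0,T')$ and $\tilde q_j\in L^2(0,T')$ satisfy (\ref{BC}), with
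$\tilde p_j(0)=p_j(0)$, and put
$$
b(t)=1+\sum_j\big(|\dot{\tilde p}_j|+|\tilde q_j|\big).
$$
Let $\tilde S(k)$, $k\in\Lambda$, solve the linear equations (\ref{Sflow}) with these
boundary values and with the same initial values as $S$. A tilde marks any
quantity built from $\tilde p,\tilde q,\tilde S$, and $\delta X=\tilde X-X$. For a
pair $f=(f_0,f_1)$ of functions of $t$, let $\|f\|_*$ be the sum of $\|f_j\|_0$ over
the (D) ends and of $\|f_j\|_{1/2}$ over the (R) ends.

\begin{proposition}\label{p-stab}
For all $\gamma\ge\gamma_0$ and all $M\geq1$,
\beq\label{stab}
\|\delta\Sigma_M\|_*+\sup_{t\le T'}e^{-\gamma t}\|\delta S\|_{\ell^2(\Lambda)}
\lesssim\gamma^{-1/4}\|\delta g\|_* .
\eeq
The number $\gamma_0$ and the constant depend on the IBV problem, on $u$ and on a
bound for $\|b\|_{L^2(0,T')}$. They do not depend on $M$, $\gamma$ or $T'$.
\end{proposition}

\begin{proof}
We start from
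\beq\label{dS}
\delta\dot S=\tilde V_1\delta S-\delta S\tilde V_0+\delta V_1S-S\delta V_0 .
\eeq
If $0\in\Lambda$, Gronwall's inequality gives $\|\delta\dot S\|_0\lesssim\|\delta g\|_*$
at $k=0$. By (\ref{n1}) and (\ref{n2}), this mode contributes
$\lesssim\gamma^{-1/2}\|\delta g\|_*$ to (\ref{stab}). From now on $k\ne0$.

\medskip
{\it Step 1. A gauge transformation.} Let $\theta_j=0$ at a (D) end and
$\theta_j=1$ at an (R) end. The functions $\tilde p_j$ and $\theta_j\tilde q_j$ are
bounded, and their derivatives are $O(b)$. Put
$$
G_j=e^{\Omega_j},\qquad
\Omega_j=i\sigma_3\big(k^{-1}\tilde Q_j+\theta_jk^{-2}\tilde P_j\big),\qquad
Z=G_1^{-1}\,\delta S\,G_0 .
$$
We expand $G_j^{-1}\tilde V_jG_j$ in commutators. The first one,
$[\frac{ik^2}2\sigma_3,\Omega_j]$, equals $-k\tilde Q_j-\theta_j\tilde P_j$. The
diagonal terms of order $k^0$ add up to $(1-2+1)i\sigma_3\tilde Q_j^2=0$. Therefore
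$$
G_j^{-1}\tilde V_jG_j-G_j^{-1}\dot G_j=H_j+k^{-1}R_j,\qquad
H_j=\frac{ik^2}2\sigma_3+(1-\theta_j)\tilde P_j .
$$
Here $R_j$ is the sum of a term $O(b)$ independent of $k$ and a term $O(b/|k|)$. In
particular $\|R_j(\pm k)\|_\cH\lesssim b$. Equation (\ref{dS}) becomes
\beq\label{Zeq}
\dot Z=H_1Z-ZH_0+k^{-1}(R_1Z-ZR_0)+F,
\eeq
where $F=G_1^{-1}(\delta V_1S-S\delta V_0)G_0$.

Insert (\ref{asympt}) and $G_j=I+k^{-1}\tilde J_j+\ldots$ into $F$. This gives
$$
F=kF^{(1)}+F^{(0)}+k^{-1}F^{(-1)},\qquad
\|F^{(-1)}(\pm k)\|_\cH\lesssim|\delta g_0|+|\delta g_1| .
$$
The diagonal part of $F^{(0)}$ is
\begin{multline*}
\big[i\sigma_3\delta(Q_1^2)-\tilde J_1\delta Q_1+\delta Q_1J_1\big]D
-D\big[i\sigma_3\delta(Q_0^2)+\delta Q_0\tilde J_0-J_0\delta Q_0\big]\\
+\big[\delta J_1D\,\delta Q_0+\delta Q_1D\,\delta J_0\big].
\end{multline*}
Each bracket vanishes, because $J=i\sigma_3Q$ and $\sigma_3$ anticommutes with
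off-diagonal matrices. So both leading terms are off-diagonal:
$$
F^{(1)}=\delta Q_1D-D\,\delta Q_0,\qquad F^{(0)}=\Xi_1D-D\,\Xi_0,
$$
where $\Xi_1=\delta P_1+\epsilon m\,\delta J_1$ and
$\Xi_0=\delta P_0-\epsilon m\,\delta J_0$.

\medskip
{\it Step 2. The reflection $k\to-k$.} Let $K_j={\rm diag}(1,\kappa_j)$ and
$$
X^\sharp(k)=e^{ikL}K_1X(-k)K_0,\qquad Y=k(Z-Z^\sharp).
$$
The definition of $\Lambda$ says precisely that $D^\sharp=D$. Hence
$(\Xi D)^\sharp=\kappa_1\Xi D$ and $(D\Xi)^\sharp=\kappa_0D\Xi$ for every off-diagonal
$\Xi$ independent of $k$. Since $\delta Q_j=0$ at a (D) end, the term $kF^{(1)}$ is
invariant under $\sharp$. Also $K_jH_j(-k)K_j=H_j(k)$. Writing
$\check R_j=K_jR_j(-k)K_j$, we obtain from (\ref{Zeq})
\beq\label{Yeq}
\begin{aligned}
\dot Y={}&H_1Y-YH_0+R_1Z-ZR_0+\check R_1Z^\sharp-Z^\sharp\check R_0\\
&+F^{(-1)}+(F^{(-1)})^\sharp+k\Theta,\qquad\quad
\Theta=2(\theta_1\Xi_1D-\theta_0D\,\Xi_0).
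\end{aligned}
\eeq
Since $Z^\sharp=Z-k^{-1}Y$, equations (\ref{Zeq}), (\ref{Yeq}) form a closed linear
system for each $k>0$.

Both equations have the form (\ref{model}), with periodic terms $F^{(1)}$ and
$\Theta$ respectively. Only the (R) ends contribute to these terms. There
$\delta q_j=\eta_j\delta p_j$, and $m\in C^1[0,T]$, so their norms $\|\cdot\|_{1/2,\cH}$
are $\lesssim\|\delta g\|_*$ by (\ref{n3}). The remaining terms satisfy
$$
\|f\|_{0,\cH}\lesssim\|b\|_{L^2}\sup_te^{-\gamma t}(\|Z\|_\cH+\|Y\|_\cH)+\|\delta g\|_* .
$$
By Lemma~\ref{l-linear}(a), for large $\gamma$ the system is solved by a contraction
in the norm $\sup_te^{-\gamma t}(\|Z\|_\cH+\|Y\|_\cH)$. The fixed point is our pair
$(Z,Y)$, by uniqueness for each $k$. Thus $\|f\|_{0,\cH}\lesssim\|\delta g\|_*$, and
the quantities (a)--(d), for $Z$ and for $Y$, are
$\lesssim\gamma^{-1/4}\|\delta g\|_*$.

The diagonal part of the right-hand side of (\ref{Zeq}) consists of products of
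$\tilde P_j$ with $Z^o$ and of terms with a factor $k^{-1}$. Hence
$\|\dot Z^d\|_{0,\ell^2}\lesssim\|\delta g\|_*$. By (\ref{n2}) and parts (a), (b) of
the lemma,
\beq\label{Zbounds}
\sup_te^{-\gamma t}\|Z\|_{\ell^2}+\|Z^d\|_{1/2,\ell^2}+\|k^{-1}Z\|_{1/2,\ell^2}
\lesssim\gamma^{-1/4}\|\delta g\|_* .
\eeq
The same bound holds for $Z^\sharp=Z-k^{-1}Y$, that is, for negative $k$. This proves
the estimate for $\delta S$ in (\ref{stab}). To estimate $\delta\Sigma_{M,j}$ we use
(\ref{BCmat}) and the identity
\beq\label{pair}
\omega_j(-k)Z_{12}(-k)=\kappa_j\,\omega_j(k)Z^\sharp_{12}(k),\qquad k\in\Lambda .
\eeq

\medskip
{\it Step 3. An (R) end.} The off-diagonal part of $G_j^{\pm1}-I$ is $O(k^{-1})$ and
its diagonal part is $O(k^{-2})$. So $k(\delta S-Z)_{12}$ is a linear combination of
the entries of $Z^d$ and $k^{-1}Z^o$. The coefficients are bounded and have time
derivatives $O(b)$, uniformly in $k$. By (\ref{n3}), (\ref{Zbounds}) and the
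Cauchy--Schwarz inequality,
$$
\sum_k\|(\delta S-Z)_{12}\|_{1/2}\lesssim\gamma^{-1/4}\|\delta g\|_* .
$$
By (\ref{pair}) with $\kappa_j=-1$, the rest of $L\,\delta\Sigma_{M,j}$ is
$\sum_{k>0}\omega_jk^{-1}Y_{12}$. It is bounded by Lemma~\ref{l-linear}(c).

\medskip
{\it Step 4. A (D) end.} At both ends
$G^{-1}\tilde UG=\frac{ik}2\sigma_3+O(k^{-1})$. Therefore
$$
\tilde U_1\delta S-\delta S\tilde U_0=G_1\big(ik\sigma_3Z^o+O(|Z|/|k|)\big)G_0^{-1}.
$$
The terms of first order in $\Omega_0,\Omega_1$ turn $\sigma_3Z^o$ into a diagonal
matrix, so
$$
\delta(U_1S-SU_0)_{12}=ikZ_{12}+O(|Z|/|k|)+(\delta Q_1S-S\delta Q_0)_{12}.
$$
The middle term is summed by (\ref{Zbounds}). By (\ref{pair}) with $\kappa_j=1$, the
first term contributes $i\sum_{k>0}\omega_jY_{12}$. Now apply
Lemma~\ref{l-linear}(d). Up to an error $\lesssim\gamma^{-1/4}\|\delta g\|_*$ in the
norm $\|\cdot\|_0$, the quantity $L\,\delta\Sigma_{M,j}$ equals
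\beq\label{rest}
-\sum_{k\in\Lambda_M,\ k>0}\frac{\omega_j\Theta_{12}}k
+\sum_{k\in\Lambda_M}\omega_j(\delta Q_1S-S\delta Q_0)_{12}.
\eeq
For two (D) ends both sums vanish.

Suppose that the other end $j'=1-j$ has type (R). Then $\omega_j\Theta_{12}$ is
$e^{\pm ikL}$ times a factor $O(|\delta p_{j'}|)$ independent of $k$. The first sum is
thus alternating, and it is $O(|\delta p_{j'}|)$. The modulus of the second sum is
$|\delta p_{j'}|\,|\sum_{\Lambda_M}e^{ikL}A|$. On the mixed lattice $e^{ikL}$ is odd,
so $A$ may be replaced here by $\hat\alpha$, and the sum is bounded by
Lemma~\ref{l-sum}. Hence (\ref{rest}) is $O(|\delta p_{j'}|)$ uniformly in $M$, and
(\ref{n1}) completes the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

{\it Part 1.} Let $u$ solve the IBV problem. Its spectral data and boundary values
solve the spectral system, by (\ref{Sflow}), (\ref{closure}) and Lemma~\ref{l-pde}.
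Mark any other solution by a tilde. Then $\|\delta g\|_*$ is finite by (\ref{n2}),
and $\delta\Sigma_M\to\delta g$ almost everywhere. By (\ref{stab}) this sequence is
bounded in $\|\cdot\|_*$, so it also converges weakly. Hence
$\|\delta g\|_*\lesssim\gamma^{-1/4}\|\delta g\|_*$. For large $\gamma$ this forces
$\delta g=0$, and then $\delta S=0$.

Conversely, let the spectral system have a solution on $[0,T]$, with boundary
values $\tilde p_j,\tilde q_j$. Take $R>\max|\uin|$ and let $u$ be given by
Lemma~\ref{l-pde}. Let $[0,T']$ be the largest interval on which $|u|\le R$. On it
$u$ solves (\ref{NLS}), so by the uniqueness just proved its boundary values are
$\tilde p_j,\tilde q_j$. The balance laws
$$
\frac d{dt}\int_0^L|u|^2dx=2\Im\big[\bar p_jq_j\big]_{j=0}^{j=1},\qquad
\frac d{dt}\int_0^L\big(|u_x|^2+\epsilon|u|^4\big)dx
=2\Re\big[\dot{\bar p}_jq_j\big]_{j=0}^{j=1}
$$
are justified by mollifying in $t$. They bound the mass and the energy on $[0,T']$
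independently of $R$. The inequality
$\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^3\|u\|_{H^1}$ then bounds $\|u\|_{H^1}$ for both
signs. So $|u|\le R_0$ on $[0,T']$, with $R_0$ independent of $R$. Choosing $R>R_0$
we get $T'=T$.

\medskip
{\it Part 2.} Let $\tilde p_j,\tilde q_j$ be the boundary values of the truncated
system, so that $\tilde S=S^N$ on $\Lambda_N$. Let $e_j$ be the right-hand side of
(\ref{trunc}), evaluated on the exact solution, minus $g_j$. Then
\beq\label{error}
\delta g=\sum_lc_l\,\delta\Sigma_{N/2^l}+e .
\eeq
Fix $r\ge4$. Lemma~\ref{l-sum}, applied to $\beta,\zeta$ and their time derivatives,
gives $e=O(N^{-r})$ in $C^1[0,T]$. At an (R) end $e_j(0)=0$, so
$\|e\|_*=O(N^{-r})$.

Consider any $T'$ such that the truncated solution exists on $[0,T']$ and
\beq\label{boot}
\sum_j\big(\|\delta\dot p_j\|_{L^2(0,T')}+\|\delta q_j\|_{L^2(0,T')}\big)\le1 .
\eeq
This holds for small $T'$. Under (\ref{boot}), Proposition~\ref{p-stab} applies with
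constants independent of $N$ and $T'$. By (\ref{cl}) we can fix $\gamma$ so large
that the sum in (\ref{error}) has norm at most $\frac12\|\delta g\|_*$. Then
$\|\delta g\|_*\le2\|e\|_*$, and
\beq\label{rate}
\|\delta g\|_{L^2(0,T')}+\sup_{t\le T'}\|\delta S\|_{\ell^2(\Lambda)}=O(N^{-r}).
\eeq

As in Strang's argument for difference schemes \cite{Str}, the high order of
accuracy pays for a crude estimate of the derivative. By (\ref{dS}) and
(\ref{rate}), $\|\delta\dot S(k)\|_{L^2(0,T')}=O(N^{2-r})$ for $k\in\Lambda_N$.
Differentiating (\ref{error}) at the (R) ends, we get
$\|\delta\dot p_j\|_{L^2(0,T')}=O(N^{3-r})$. So for large $N$ the left-hand side of
(\ref{boot}) is at most $1/2$, while the solution stays bounded by (\ref{rate}). By
continuity, the solution exists and satisfies (\ref{boot}) and (\ref{rate}) with
$T'=T$.

The pointwise bound for $\delta g$ follows from (\ref{error}) and (\ref{rate}), first
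at the (R) ends and then at the (D) ends. The bound for $u^N-u$ follows from
Lemmas~\ref{l-fit} and \ref{l-inverse}. Each of these steps loses a fixed power of
$N$, and $r$ is arbitrary.

\medskip
{\it Part 3.} Now $\delta p_j=0$, and Lemma~\ref{l-sum} applied to $\zeta\in H^1$
gives $e=O(N^{-1/2})$ uniformly in $t$. The same argument proves (\ref{rate}) with
$r=1/2$, and this already improves (\ref{boot}). By (\ref{fourier}) and
(\ref{asympt}), the truncated Fourier series approximate $\alpha,\beta$ in $L^2$ with
error $O(N^{-1/2})$. Lemma~\ref{l-inverse} gives the bound for $u^N-u$. The theorem
is proved.

\section{Concluding remarks}

\begin{enumerate}
\item Theorem~\ref{main} justifies the following procedure for the problem
(\ref{NLS}), (\ref{BC}).
\begin{enumerate}
\item Compute the transfer matrix of $\uin$ at the points of $\Lambda$, or of
$\Lambda_N$.
\item Integrate (\ref{Sflow}), closed by (\ref{closure}) or by (\ref{trunc}). This
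step already gives the unknown boundary values.
\item At any chosen time, recover $\alpha,\beta$ by (\ref{fourier}) or by
Lemma~\ref{l-fit}, and solve the linear equation (\ref{krein}).
\end{enumerate}

\item Part 1 of the theorem transfers existence results from the PDE to the spectral
system. For example, by \cite[Theorem~1.4(ii)]{BSZ} the defocusing Dirichlet problem
is globally well posed in $H^2(0,L)$ for compatible boundary data in
$H^{3/2}_{\rm loc}$. In that case, which contains the one considered in \cite{GS},
the spectral system has a unique solution for every $T$, and its truncations
converge. We have proved no new global existence theorem for the PDE.

\item The spectral data of a smooth solution with nonzero boundary values approach
their free values only like $1/k$, by (\ref{asympt}). This slow decay does not
limit the accuracy, because each retained mode obeys its exact equation. The
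discarded modes enter only through two scalar sums, and their contribution is
extrapolated by the weights.

\item Our uniqueness and convergence results concern the variables $A(k),B(k)$. We do
not claim them for the system of \cite{GS} in its original variables. The constants
in parts 2 and 3 depend on $T$ and on $u$. For problems with an (R) end we have
proved convergence of the truncations only for smooth solutions, although parts 1
and 4 hold for all solutions.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACD} Y.~Alama Bronsard, X.~Chen, M.~Dolbeault, Spectrally accurate fully
discrete schemes for some nonlocal and nonlinear integrable PDEs via explicit
formulas, arXiv:2412.13480.
\bibitem{BI} R.F.~Bikbaev, A.R.~Its, Algebrogeometric solutions of a boundary-value
problem for the nonlinear Schr\"odinger equation, Math. Notes {\bf45} (1989).
\bibitem{BSZ} J.L.~Bona, S.-M.~Sun, B.-Y.~Zhang, Nonhomogeneous boundary-value
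problems for one-dimensional nonlinear Schr\"odinger equations, J. Math. Pures Appl.
{\bf109} (2018); arXiv:1503.00065.
\bibitem{CH} T.~Cazenave, A.~Haraux, {\it An Introduction to Semilinear Evolution
Equations}, Oxford University Press, 1998.
\bibitem{DMS1} A.~Degasperis, S.V.~Manakov, P.M.~Santini, On the initial-boundary
value problems for soliton equations, JETP Lett. {\bf74} (2001), 481--485.
\bibitem{DMS2} A.~Degasperis, S.V.~Manakov, P.M.~Santini, Initial-boundary value
problems for linear and soliton PDEs, Theor. Math. Phys. {\bf133} (2002);
arXiv:nlin/0205030.
\bibitem{DLT} P.~Deift, F.~Lund, E.~Trubowitz, Nonlinear wave equations and
constrained harmonic motion, Comm. Math. Phys. {\bf74} (1980), 141--188.
\bibitem{FI} A.S.~Fokas, A.R.~Its, The nonlinear Schr\"odinger equation on the
interval, J. Phys. A {\bf37} (2004); arXiv:nlin/0412008.
\bibitem{GS} P.G.~Grinevich, P.M.~Santini, The initial boundary value problem on the
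segment for the Nonlinear Schr\"odinger equation; the algebro-geometric approach.~I,
arXiv:nlin/0307026.
\bibitem{HG} T.~Hrycak, K.~Gr\"ochenig, Pseudospectral Fourier reconstruction with
the modified inverse polynomial reconstruction method, J. Comput. Phys. {\bf229}
(2010), 933--946.
\bibitem{Ing} A.E.~Ingham, Some trigonometrical inequalities with applications to the
theory of series, Math. Z. {\bf41} (1936), 367--379.
\bibitem{LF} J.~Lenells, A.S.~Fokas, The unified method: III. Non-linearizable
problems on the interval, J. Phys. A {\bf45} (2012); arXiv:1109.4937.
\bibitem{SSR} A.L.~Sakhnovich, L.A.~Sakhnovich, I.Ya.~Roitberg, {\it Inverse Problems
and Nonlinear Evolution Equations}, De Gruyter, 2013.
\bibitem{Skl} E.K.~Sklyanin, Boundary conditions for integrable equations, Funct.
Anal. Appl. {\bf21} (1987), 164--166.
\bibitem{Str} G.~Strang, Accurate partial difference methods II. Non-linear problems,
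Numer. Math. {\bf6} (1964), 37--46.
\bibitem{ZS} V.E.~Zakharov, A.B.~Shabat, Exact theory of two-dimensional self-focusing
and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP
{\bf34} (1972), 62--69.
\end{thebibliography}

\end{document}
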